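\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\PSH}{\mathrm{PSH}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
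\renewcommand{\ge}{\geqslant}

\title{Right inverses and real analytic solvability on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(D)$ be a differential operator with constant coefficients and let $\Omega\subseteq\R^n$ be a convex open set containing no line. We give an algebraic criterion for $P(D)$ to have a continuous linear right inverse on $C^\infty(\Omega)$, and one for $P(D)$ to be surjective on the real analytic functions on $\Omega$. In both cases, certain rescaled limits of the symbol must be real-rooted in the direction of each regular normal of $\Omega$. Nothing is assumed about the dimension, the operator or the boundary. If $\Omega$ contains a line, the same condition is necessary and sufficient once the property holds on $\R^n$. For bounded $\Omega$, we also characterize the underlying Phragm\'en--Lindel\"of principles on varieties of any codimension.
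\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A non-zero differential operator $P(D)$ with constant coefficients is surjective on $C^\infty(\Omega)$ for every convex open set $\Omega\subseteq\R^n$. Two classical problems ask for more. The first, due to L.~Schwartz, is to decide when $P(D)$ has a continuous linear right inverse on $C^\infty(\Omega)$. The second, which goes back to De Giorgi and Cattabriga \cite{DC}, is to decide when $P(D)$ is surjective on the space $\cA(\Omega)$ of real analytic functions. H\"ormander \cite{Hor} showed that the second property is equivalent to a Phragm\'en--Lindel\"of principle on the complex characteristic cone. Meise, Taylor and Vogt \cite{MTV90} showed that the first one is equivalent to a similar principle on the zero variety of $P$. These principles are statements about all plurisubharmonic functions on a singular variety, and they leave the problem of reading off the answer from $P$ and $\Omega$.

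For $\Omega=\R^n$, Braun, Meise and Taylor did this in low dimensions by means of \emph{limit varieties} \cite{BMT04,BMT06}. In the presence of a boundary, the known results revolve around hyperbolicity. By \cite{MTV90}, a right inverse exists on a non-characteristic half-space if and only if $P$ is hyperbolic with respect to its normal, and on a bounded set with $C^1$ boundary if and only if $P$ is hyperbolic in all non-characteristic directions. For homogeneous operators, Franken and Meise related right inverses on bounded convex sets to the extension of zero solutions and to fundamental solutions with lacunas \cite{FMa,FMb}. On the real analytic side, Langenbruch \cite{La} proved that surjectivity forces each localization of the principal part to be hyperbolic with respect to those normals of $\Omega$ which are non-characteristic for it. He studied convex sets further in \cite{Lb}, and characterized surjectivity by means of elementary solutions in \cite{Lc}. To our knowledge, no algebraic criterion valid for all operators was known for either problem, even for a cube.

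In this paper we give such a criterion for both problems and for every convex open set without lines, in particular for every bounded one. For convex sets containing a line, we reduce both problems to the case $\Omega=\R^n$, which we do not treat.

\subsection{Summary of the main notions and results}

Let $P$ be a non-constant polynomial on $\C^n$, with principal part $P_m$. The criteria involve the following notions.
\begin{enumerate}
\item \emph{Regular normals.} A unit vector is a regular normal of $\Omega$ if it is the only outer unit normal of $\Omega$ at some boundary point. For a polyhedron, these are the normals of the facets.
\item \emph{Real-rootedness.} A polynomial $Q$ is real-rooted in the direction $N$ if, for each $\xi\in\R^n$, the polynomial $\tau\mapsto Q(\xi+\tau N)$ either vanishes identically or has no non-real zero. In contrast to hyperbolicity, $N$ may be characteristic.
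\item \emph{Limit polynomials.} We write $L_\infty(P)$ for the set of non-zero limits of polynomials $c_jP(\xi_j+r_j\zeta)$, where $c_j\in\C$, $\xi_j\in\R^n$ and $r_j\to\infty$. We write $L_0(P)$ for the set of non-zero limits of polynomials $c_jP_m(\xi_j+r_j\zeta)$, where now $r_j>0$ and $|\xi_j|/r_j\to\infty$.
\end{enumerate}
Our results are the following. The first three make up Corollary~\ref{cor:pde}.
\begin{enumerate}[resume]
\item \emph{If $\Omega$ contains no line, then $P(D)$ has a continuous linear right inverse on $C^\infty(\Omega)$ if and only if every $Q\in L_\infty(P)$ is real-rooted in the direction of every regular normal of $\Omega$.}
\item \emph{If $\Omega$ contains no line, then $P(D)$ is surjective on $\cA(\Omega)$ if and only if every $Q\in L_0(P)$ is real-rooted in the direction of every regular normal of $\Omega$.}
\item \emph{For arbitrary convex open $\Omega$, each of the two properties holds if and only if it holds on $\R^n$ and the corresponding condition above is satisfied.} This includes characteristic half-spaces.
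\item \emph{If $\Omega$ is bounded, a variety of any codimension satisfies either Phragm\'en--Lindel\"of principle if and only if the support function $h_\Omega(\Im\zeta)$ is a maximal plurisubharmonic function on the non-real part of each corresponding limit variety} (Theorem~\ref{thm:codim}). Varieties of higher codimension arise for overdetermined systems; see \cite{AN}.
\end{enumerate}

The main difficulty is sufficiency. An estimate has to be carried through an unbounded number of dyadic scales. A compactness argument on the limit varieties loses $o(1)$ at each scale, and these losses need not be summable. We show that plurisubharmonic functions can be moved to a limit variety with a loss which is a \emph{power} of the scale. A strictly concave barrier then absorbs all the losses at once.

\subsection{Structure of the paper}
Section~\ref{sec:setting} fixes the notation and recalls the two principles. Section~\ref{sec:nec} derives necessary conditions from them. The quantitative comparison with limit varieties is in Section~\ref{sec:transfer}, and the barrier argument is in Section~\ref{sec:weights}. The main theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:end} contains examples and questions.

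\subsection{Advice for a first reading}
One may assume that $V$ is a hypersurface and follow only the setting (SM) of Convention~\ref{conv}. The core of the proof then consists of Lemma~\ref{lem:transfer}, Propositions~\ref{prop:local} and~\ref{prop:sm}, and Lemma~\ref{lem:cut}.

\section{Setting}\label{sec:setting}

\subsection{Notation and terminology}
Throughout, $n\ge2$, $\Omega\subseteq\R^n$ is non-empty, convex and open, and $V\subseteq\C^n$ is an algebraic set of pure dimension $k$, with $1\le k<n$, and of degree at most $m$.

We write $\zeta=\xi+iy$ with $\xi,y\in\R^n$, and likewise $\zeta_0=\xi_0+iy_0$, etc. Functions of $y$ are also regarded as functions of $\zeta$; the convex ones are plurisubharmonic (psh). The pairing $\langle\cdot,\cdot\rangle$ is bilinear, $B_R$ is the open ball of radius $R$ about $0$ in $\C^n$, and $\BB$ is the closed unit ball of $\R^n$. We set $\omega(\zeta)=\log(2+|\zeta|)$.

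Let $\cK(\Omega)$ be the set of non-empty compact convex subsets of $\Omega$, and let $h_K(y)=\sup_{x\in K}\langle x,y\rangle$. The function $h_\Omega$ is lower semicontinuous with values in $(-\infty,\infty]$, and $h_K(y)<h_\Omega(y)$ for $K\in\cK(\Omega)$ and $y\ne0$. A finite covering argument gives the following.

\begin{fact}\label{fact:dini}
If $f$ is upper semicontinuous on a compact subset of $\C^n$ and $f<h_\Omega$ there, then $f<h_K$ there for some $K\in\cK(\Omega)$.
\end{fact}

\begin{fact}[{\cite[Theorem 18.8]{Roc}}]\label{fact:normals}
The closure of $\Omega$ is the intersection of the half-spaces $\{x:\langle x,N\rangle\le h_\Omega(N)\}$, where $N$ runs over the regular normals. In particular, these span $\R^n$ if $\Omega$ contains no line.
\end{fact}

We let $\PSH(V)$ be the set of functions $u\colon V\to[-\infty,\infty)$ which are locally bounded above and psh at the regular points, and whose value at each singular point is the upper limit of the values at regular points. A function on an open subset of a variety is \emph{strongly psh} if it is locally the restriction of a psh function on an open subset of $\C^n$. The constant $-\infty$ counts as psh. We use the following standard fact on branched coverings (see \cite[Section 4]{Hor}).

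\begin{fact}\label{fact:fibre}
Let $u\in\PSH(V)$, let $\pi\colon\C^n\to\C^k$ be linear, let $B$ be an open ball and let $O\subseteq\C^k$ be open with $V\cap\partial B\cap\pi^{-1}(O)=\emptyset$. Then $z\mapsto\max\{u(\zeta):\zeta\in V\cap B,\ \pi\zeta=z\}$ is psh on $O$, where $\max\emptyset=-\infty$.
\end{fact}

\subsection{The two principles}
Most arguments apply to both problems, so we treat them in parallel.

\begin{conv}\label{conv}
We work in one of two settings. In each, we define a condition $\PL(\Omega)$ on $V$, and a number $\nu(\xi,r)$ for $\xi\in\R^n$ and $r>0$.
\begin{itemize}[leftmargin=3.2em]
\item[(SM)] Here $\nu(\xi,r)=r$, and $\PL(\Omega)$ means: for each $K\in\cK(\Omega)$ there is $K'\in\cK(\Omega)$ such that for each $K''\in\cK(\Omega)$ there is $L>0$ such that, for all $u\in\PSH(V)$,
\[
u\le h_K+O(\omega)\ \text{ and }\ u\le h_{K''}\quad\Longrightarrow\quad u\le h_{K'}+L\omega .
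\]
The constant in $O(\omega)$ may depend on $u$.
\item[(AN)] Here $V$ is a complex cone, $\nu(\xi,r)=|\xi|/r$, and $\PL(\Omega)$ means: for each $K\in\cK(\Omega)$ there are $K'\in\cK(\Omega)$ and $\delta>0$ such that, for all $u\in\PSH(V)$,
\[
u\le h_K+\delta|\zeta|\ \text{ and }\ u|_{V\cap\R^n}\le0\quad\Longrightarrow\quad u\le h_{K'} .
\]
\end{itemize}
\end{conv}

We may always assume $K\subseteq K'$. Adding a linear function of $y$ to $u$ shows that $\PL(\Omega)$ is invariant under translations of $\Omega$.

\begin{fact}[\cite{MTV90}, \cite{Hor}; see also \cite{AN,MTV98}]\label{fact:pde}
The operator $P(D)$ has a continuous linear right inverse on $C^\infty(\Omega)$ if and only if $\{\zeta:P(-\zeta)=0\}$ satisfies $\PL(\Omega)$ in the setting (SM). It is surjective on $\cA(\Omega)$ if and only if $\{P_m=0\}$ satisfies $\PL(\Omega)$ in the setting (AN).
\end{fact}

\subsection{Limit varieties}
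For subsets of $\C^n$, we write $X_j\to W$ if $W$ is both the set of limits and the set of accumulation points of sequences $\zeta_j\in X_j$. The following is a sequential version of the notion used in \cite{BMT04,BMT06}.

\begin{defn}
Set $V_{\xi,r}=r^{-1}(V-\xi)$. A \emph{limit variety} of $V$ is a set $W$ such that $V_{\xi_j,r_j}\to W$ for some sequence with $\nu(\xi_j,r_j)\to\infty$. We write $\cL(V)$ for the set of limit varieties.
\end{defn}

\begin{rem}\label{rem:chow}
Let $\cC$ be the Chow variety of effective $k$-cycles of degree $\deg V$ in $\mathbb P^n$, viewed as a compact semialgebraic set. Let $W_q$ be the affine part of the support of $q\in\cC$. The family $(W_q)$ is semialgebraic, each $W_q$ is empty or of pure dimension $k$ and degree at most $m$, and $q_j\to q$ implies $W_{q_j}\to W_q$ (see \cite{Chi}). Moreover $V_{\xi,r}=W_{q(\xi,r)}$ for a semialgebraic map $q(\xi,r)$. Let $\cC_0$ be the set of limits of sequences $q(\xi_j,r_j)$ with $\nu(\xi_j,r_j)\to\infty$. Then $\cC_0$ is semialgebraic, and $\cL(V)=\{W_q:q\in\cC_0\}$ by compactness.
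\end{rem}

We freely use the Tarski--Seidenberg theorem, semialgebraic choice, and the polynomial growth of semialgebraic functions of one variable \cite{BCR}.

\begin{rem}\label{rem:log}
In the setting (SM), every limit variety comes from a sequence with $\omega(\xi_j)=o(r_j)$. Indeed, for $q\in\cC_0$, choose semialgebraic functions $\xi(s)$ and $r(s)\ge s$ such that $q(\xi(s),r(s))$ is within $1/s$ of $q$. Then $|\xi(s)|$ is bounded by a power of $s$ for large $s$.
\end{rem}

\begin{defn}
A hypersurface $W$ is \emph{real-rooted in the direction $N\in\R^n\setminus\{0\}$} if each line $\xi+\C N$ with $\xi\in\R^n$ either lies in $W$ or meets $W$ only in real points.
\end{defn}

\begin{defn}\label{def:max}
We say that $h_\Omega$ is \emph{maximal on $W$} if the following holds for every closed ball $D\subseteq\C^n\setminus\R^n$ and every continuous psh function $w$ near $D$: if $w\le h_\Omega$ on $W\cap\partial D$, then $w\le h_\Omega$ on $W\cap D$.
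\end{defn}

\section{The Phragm\'en--Lindel\"of principles revisited}\label{sec:nec}

This section contains the necessary conditions. The localization arguments are of the kind used in \cite{Hor,MTV98}. Proposition~\ref{prop:toRn} is known, and Lemma~\ref{lem:conj} is a form of the dimension condition of \cite{Hor,BMT04}; we include their short proofs.

\subsection{From $\Omega$ to $\R^n$}

\begin{lem}\label{lem:psi}
Given $\varepsilon>0$ and $L_0\ge0$, there is $L_1$ such that for each $\zeta_*\in\C^n$ there is a continuous psh function $\psi$ on $\C^n$ with
\[
\psi\le\varepsilon|y|-L_0\omega,\qquad \psi(\zeta_*)\ge-L_1\omega(\zeta_*),\qquad \lim_{|\zeta|\to\infty}(\psi-\varepsilon|y|)/\omega=-\infty .
\]
\end{lem}

\begin{proof}
On $\C$, let $\chi(z)=|\Im z|-\Re\sqrt{1+|\Im z|-i\Re z}$. This function is even in $\Im z$ and harmonic off $\R$, and its upward normal derivative on $\R$ is at least $1/2$. So it is subharmonic. Also $\chi(z)\le|\Im z|-(|z|/2)^{1/2}$, and $\chi\ge-1$ on $i\R$. Since $\omega(\zeta)\le\omega(\xi_*)+\log(1+|\zeta-\xi_*|)$, we can take
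\[
\psi(\zeta)=\frac\varepsilon n\sum_{j=1}^n\chi\big((\zeta-\xi_*)_j\big)-L_0\omega(\xi_*)-C,
\]
where $C$ depends only on $\varepsilon$, $L_0$ and $n$.
\end{proof}

\begin{lem}\label{lem:iterate}
In the setting (SM), let $\Pi$ be a compact convex neighbourhood of $0$, let $a>0$ and let $0<\theta<1$. Suppose that for each $L_0$ there is $L$ such that, for all $u\in\PSH(V)$,
\[
u\le a|y|+O(\omega)\ \text{ and }\ u\le h_\Pi+L_0\omega\quad\Longrightarrow\quad u\le\theta h_\Pi+L\omega .
\]
Then $\PL(\R^n)$ holds.
\end{lem}

\begin{proof}
Given $K$, choose $s>0$ with $K\subseteq sa\BB$, and set $K'=s\Pi$. Given $K''$, choose $j\ge1$ with $K''\subseteq s\theta^{-j}\Pi$. Now apply the hypothesis successively to $\theta^lu/s$ for $l=j,j-1,\dots,1$.
\end{proof}

In the setting (AN), multiplying $u$ by positive constants shows that $\PL(\R^n)$ is equivalent to the existence of $\delta,A>0$ such that
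\begin{equation}\label{eq:anRn}
u\le\delta|\zeta|\ \text{ and }\ u|_{V\cap\R^n}\le0\quad\Longrightarrow\quad u\le A|y| .
\end{equation}

\begin{prop}\label{prop:toRn}
$\PL(\Omega)$ implies $\PL(\R^n)$.
\end{prop}

\begin{proof}
We may assume $0\in\Omega$. In (AN), the choice $K=\{0\}$ gives \eqref{eq:anRn}. In (SM), take $K=2a\BB\subseteq\Omega$ and the corresponding $K'\supseteq K$. Choose $\sigma>1$ with $K''=\sigma^2K'\subseteq\Omega$, set $\Pi=\sigma K'$, and choose $0<\varepsilon\le a$ with $\Pi+\varepsilon\BB\subseteq K''$. If $u$ satisfies the two hypotheses displayed in Lemma~\ref{lem:iterate} and $\psi$ is as in Lemma~\ref{lem:psi}, then $\PL(\Omega)$ applies to $u+\psi$. Evaluating at $\zeta_*\in V$, which is arbitrary, gives $u\le h_{K'}+(L+L_1)\omega$. So Lemma~\ref{lem:iterate} applies with $\theta=1/\sigma$.
\end{proof}

\subsection{Consequences for limit varieties}
In this subsection we assume $\PL(\Omega)$ and fix $W\in\cL(V)$.

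\begin{lem}\label{lem:limit}
Let $K\in\cK(\Omega)$, and let $K'\supseteq K$ be given by $\PL(\Omega)$. Let $D\subseteq\C^n$ be a closed ball, and let $w$ be psh near $D$, with $e^w$ continuous. If $w<h_K$ on $W\cap\partial D$ and $w<h_\Omega$ on $W\cap D$, then $w\le h_{K'}$ on $W\cap D$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:dini}, $w<h_{K''}$ on $W\cap D$ for some $K''\in\cK(\Omega)$ containing $K$. Let $X_j=V_{\xi_j,r_j}\to W$, where in (SM) the sequence is as in Remark~\ref{rem:log}. For large $j$, we have $w<h_K$ on $X_j\cap\partial D$ and $w<h_{K''}$ on $X_j\cap D$. So the function $u_j$ equal to $\max(w,h_K)$ on $X_j\cap D$ and to $h_K$ on $X_j\setminus D$ is continuous and strongly psh.

The function $r_ju_j((\zeta-\xi_j)/r_j)$ on $V$ is at most $h_{K''}$. It equals $h_K$ outside $\xi_j+r_jD$ and exceeds $h_K$ by at most $Cr_j$, with $C$ independent of $j$. Thus, in both settings, it satisfies the hypotheses of $\PL(\Omega)$ for large $j$. We obtain $w\le h_{K'}+o(1)$ on $X_j\cap D$. This gives the assertion in the interior of $D$, and on $\partial D$ it holds by hypothesis.
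\end{proof}

\begin{prop}\label{prop:maximal}
The function $h_\Omega$ is maximal on $W$.
\end{prop}

\begin{proof}
Let $D$ and $w$ be as in Definition~\ref{def:max}, with $w\le h_\Omega$ on $W\cap\partial D$. Suppose that $w-h_\Omega$ has a maximum $\mu>0$ on $W\cap D$, attained at $\zeta_1$. By Fact~\ref{fact:dini}, $w-\mu<h_K$ on $W\cap\partial D$ for some $K\in\cK(\Omega)$. Apply Lemma~\ref{lem:limit} to $w-\mu-\sigma$ and let $\sigma\downarrow0$. This gives $h_\Omega(y_1)\le h_{K'}(y_1)$, which is impossible since $y_1\ne0$.
\end{proof}

\begin{lem}\label{lem:conj}
The real points of $W$ are Zariski dense in $W$. In particular, $W$ is invariant under complex conjugation.
\end{lem}

\begin{proof}
Suppose that a polynomial $G$ vanishes on $W\cap\R^n$ but not at $\zeta_0\in W$. Take $\psi$ from Lemma~\ref{lem:psi} with $\varepsilon=1$, and set $w=T+\log|G|+\psi$ with $T\in\R$. On the boundary of every large ball about $0$ we have $w<|y|=h_\BB$. Also $w<h_{\R^n}$ on $W$, because $w=-\infty$ at the real points and $h_{\R^n}=\infty$ elsewhere. By Proposition~\ref{prop:toRn}, we may use Lemma~\ref{lem:limit} with $\R^n$ in place of $\Omega$. It bounds $w(\zeta_0)$ independently of $T$, a contradiction.
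\end{proof}

\begin{prop}\label{prop:nec}
If $V$ is a hypersurface, then $W$ is real-rooted in the direction of every regular normal $N$ of $\Omega$.
\end{prop}

\begin{proof}
After a translation, $N$ is the only outer unit normal at $0\in\partial\Omega$. Then $h_\Omega\ge0$, and $h_\Omega$ vanishes exactly on $\R_{\ge0}N$. Suppose that $\zeta_0=\xi+\tau N\in W$ with $\tau\notin\R$, and that $\xi+\C N\not\subseteq W$. By Lemma~\ref{lem:conj} we may assume $\Im\tau>0$, so that $h_\Omega(y_0)=0$.

Let $D\subseteq\C^n\setminus\R^n$ be a closed ball about $\zeta_0$ in which the line meets $W$ only at $\zeta_0$. The map $z(\zeta)=\zeta-\zeta_0-\langle\zeta-\zeta_0,N\rangle N$ has no zero on $W\cap\partial D$, so $|z|^2>c$ there for some $c>0$. Consider the pluriharmonic function $p=c-|\Re z|^2+|\Im z|^2$. On the compact set $W\cap\partial D\cap\{p\ge0\}$ we have $\Im z\ne0$, that is, $y\notin\R N$. So $h_\Omega$ has a positive lower bound on this set, and $sp\le h_\Omega$ on $W\cap\partial D$ for small $s>0$. Since $sp(\zeta_0)>0=h_\Omega(y_0)$, this contradicts Proposition~\ref{prop:maximal}.
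\end{proof}

\section{Comparison with limit varieties}\label{sec:transfer}

In this section we fix $R\ge3$ and an integer $\Lambda\ge2$. The letters $X$ and $W$ denote members of the family $(W_q)_{q\in\cC}$. We isolate a first order condition which allows one to move psh functions from $X$ to $W$. Being first order, it automatically holds with a power rate.

\subsection{Matched varieties}

\begin{defn}\label{def:match}
Let $0<\eta<1$. We say that $X$ is \emph{$\eta$-matched} with $W$ if there are a linear map $\pi\colon\C^n\to\C^k$, a polynomial $\Delta$ on $\C^k$ of degree at most $m^2$ with $|\Delta\circ\pi|\le1$ on $B_R$, and $\rho,\eta'\in(0,\eta)$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item If $\zeta\in W\cap B_R$ and $|\Delta(\pi\zeta)|\ge\rho^\Lambda/2$, then no $\zeta'\in X$ satisfies $\pi\zeta'=\pi\zeta$ and $|\zeta'-\zeta|=\eta'$.
\item For each $\zeta_0\in X$ with $|\zeta_0|\le R-2$, there are $d\in(0,\eta)$ and a disc $\mathbb D=\{\pi\zeta_0+\lambda e:|\lambda|\le1\}$, with $e\in\C^k\setminus\{0\}$, such that
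\begin{enumerate}
\item no $\zeta'\in X$ satisfies $\pi\zeta'\in\mathbb D$ and $|\zeta'-\zeta_0|=d$;
\item if $\zeta'\in X$, $|\zeta'-\zeta_0|<d$ and $\pi\zeta'$ lies on the circle $\partial\mathbb D$, then $|\Delta(\pi\zeta')|\ge\rho$, and some $\zeta\in W$ satisfies $\pi\zeta=\pi\zeta'$ and $|\zeta-\zeta'|<\eta'$.
\end{enumerate}
\end{enumerate}
\end{defn}

Roughly, (M1) says that the sheets of $X$ can be assigned to those of $W$ outside a small exceptional set, and (M2) says that the maximum principle leads out of that set within distance $\eta$.

\begin{lem}\label{lem:match}
If $X_j\to W$ and $0<\eta<1$, then $X_j$ is $\eta$-matched with $W$ for all large $j$.
\end{lem}

\begin{proof}
If $W=\emptyset$, both conditions are void for large $j$. Otherwise, a generic $\pi$ is finite on $W$, and $W\to\C^k$ is an unramified covering outside the zeros of a non-zero polynomial $\Delta$ of degree at most $m(m-1)$. (Take the discriminant of the characteristic polynomial of a generic linear form.) We scale $\Delta$ so that $|\Delta\circ\pi|\le1$ on $B_R$.

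For $a\in W\cap\overline{B_R}$, choose $d\in(0,\eta)$ such that the fibre of $W$ through $a$ misses the sphere $|\zeta-a|=d$. Then choose a small $e$ such that $W$ has no point on this sphere over the disc $\{\pi a+\lambda e:|\lambda|\le1\}$, and such that $\Delta$ has no zero on the boundary circle of the disc. By compactness, for $j$ large and $\zeta_0$ in a neighbourhood of $a$, both properties persist with $(X_j,\zeta_0)$ in place of $(W,a)$, with a uniform positive lower bound for $|\Delta|$ on the circle. Finitely many of these neighbourhoods cover $W\cap\overline{B_R}$, and hence also $X_j\cap\overline{B_{R-2}}$ for large $j$. Let $\rho\in(0,\eta)$ be a common lower bound.

The set $Z=\{z\in\pi(\overline{B_R}):|\Delta(z)|\ge\rho^\Lambda/2\}$ is compact. Choose $\eta'\in(0,\eta)$ such that distinct points of a fibre of $W$ over $Z$ are more than $2\eta'$ apart. Near each of its points over $Z$, the set $W$ is a graph over an open subset of $\C^k$. Hence, for large $j$, every point of $X_j\cap\overline{B_{R+1}}$ over $Z$ is within $\eta'/2$ of a point of $W$ in the same fibre. This gives (M1) and the rest of (M2).
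\end{proof}

\begin{prop}\label{prop:rate}
There are $\nu_0>1$ and $\beta\in(0,1/2]$ such that, whenever $\nu=\nu(\xi,r)\ge\nu_0$, the variety $V_{\xi,r}$ is $\nu^{-\beta}$-matched with some $W\in\cL(V)$.
\end{prop}

\begin{proof}
For $0<\eta<1$, let $s(\eta)$ be the infimum of all $s\ge1$ such that every $V_{\xi,r}$ with $\nu(\xi,r)\ge s$ is $\eta$-matched with $W_q$ for some $q\in\cC_0$. This number is finite. Otherwise, a sequence of counterexamples with $\nu\to\infty$ would have a subsequence converging in $\cC$, contradicting Lemma~\ref{lem:match}. Since $R$, $\Lambda$ and $m$ are fixed, Definition~\ref{def:match} is a first order condition over $\R$. So $s(\eta)$ is semialgebraic by Remark~\ref{rem:chow}. Thus, for some $\beta\in(0,1/2]$, we have $s(\eta)<\eta^{-1/\beta}$ for all small $\eta$.
\end{proof}

\subsection{Transfer of plurisubharmonic functions}
It is classical to neutralize an exceptional set by a multiple of $\log|\Delta|$. In the next lemma, the cost of doing so is only a fraction of the amplitude $\kappa$, however small $\rho$ may be.

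\begin{lem}\label{lem:transfer}
Let $X$ be $\eta$-matched with $W$, and let $\kappa>0$. Let $\Phi$ be $A$-Lipschitz and $\Psi$ be psh on $\C^n$, with $\Psi\le\Phi\le\Psi+\kappa$. Suppose that $u\in\PSH(X)$ satisfies $u\le\Phi$, with equality at a point $\zeta_0$ with $|\zeta_0|\le R-2$. Then there are a strongly psh function $w\le\Phi$ on $W\cap B_R$ and a point $\zeta_1\in W$ such that
\[
|\zeta_1-\zeta_0|<2\eta\qquad\text{and}\qquad w(\zeta_1)\ge\Phi(\zeta_0)-A\eta-\kappa/\Lambda .
\]
\end{lem}

\begin{proof}
On $W^\circ=\{\zeta\in W\cap B_R:|\Delta(\pi\zeta)|>\rho^\Lambda/2\}$, set
\[
\tilde u(\zeta)=\max\{u(\zeta'):\zeta'\in X,\ \pi\zeta'=\pi\zeta,\ |\zeta'-\zeta|<\eta'\}.
\]
By (M1), the ball in this definition can be kept fixed while $\zeta$ varies slightly. So $\tilde u$ is strongly psh by Fact~\ref{fact:fibre}. Clearly $\tilde u\le\Phi+A\eta$. Now set
\[
w_1=\tilde u-A\eta+\frac{\kappa\,\log|\Delta\circ\pi|}{\Lambda\log(1/\rho)} .
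\]
Then $w_1\le\Phi$ on $W^\circ$, and $w_1\le\Phi-\kappa\le\Psi$ wherever $|\Delta\circ\pi|<\rho^\Lambda$. Hence the function $w$ equal to $\max(w_1,\Psi)$ on $W^\circ$ and to $\Psi$ on the rest of $W\cap B_R$ is strongly psh, and $w\le\Phi$.

Take $d$ and $\mathbb D$ as in (M2). By (M2)(a), Fact~\ref{fact:fibre} and the maximum principle on $\mathbb D$, there is $\zeta'\in X$ over $\partial\mathbb D$ with $|\zeta'-\zeta_0|<d$ and $u(\zeta')\ge u(\zeta_0)$. Let $\zeta_1\in W$ be the point given by (M2)(b). Then $|\zeta_1-\zeta_0|<2\eta$, $|\Delta(\pi\zeta_1)|\ge\rho$ and $\tilde u(\zeta_1)\ge\Phi(\zeta_0)$. The estimate follows.
\end{proof}

\section{Admissible weights}\label{sec:weights}

\subsection{Definition and the local estimate}
A \emph{weight} is a convex function $H(y,t)$ on $\R^n\times\R$ which is real-valued and positively homogeneous of degree one. Weights are Lipschitz. We set $I=[1/2,3/2]$.

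\begin{defn}\label{def:adm}
A weight $H$ is \emph{admissible} if for each $S>0$ there are $R\ge S+1$ and $c>0$ with the following property. Let $W\in\cL(V)$, $b\ge0$ and $\kappa>0$. Let $w$ be strongly psh on $W\cap B_R$, with
\begin{equation}\label{eq:adm}
w(\zeta)\le H(y,t)+b(t-1)-\kappa(t-1)^2\qquad\text{for all }\zeta\in W\cap B_R,\ t\in I .
\end{equation}
Then $w(\zeta_1)\le H(y_1,1)-c\kappa$ for all $\zeta_1\in W$ with $|\zeta_1|\le S$.
\end{defn}

This condition only involves the limit varieties. On $V$ itself, it bounds the concavity of any barrier which touches a psh function from above.

\begin{prop}\label{prop:local}
Let $H$ be admissible and let $S>0$. There are $C>0$ and $\beta\in(0,1/2]$ with the following property. Let $u\in\PSH(V)$, $\zeta_0\in V$ and $t_0,\kappa>0$, with $|y_0|\le St_0$ and $\nu=\nu(\xi_0,t_0)\ge C$. Let $\varphi\in C^2(t_0I)$ satisfy $\varphi'\ge0$ and $\varphi''\le-2\kappa/t_0$. If $u(\zeta)-H(y,t)-\varphi(t)$ attains a finite maximum over $V\times t_0I$ at $(\zeta_0,t_0)$, then $\kappa\le C\nu^{-\beta}$.
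\end{prop}

\begin{proof}
Let $A$ be a Lipschitz constant of $H$. Take $R$ and $c$ from Definition~\ref{def:adm} for $S+2$, and fix an integer $\Lambda\ge\max(2,2/c)$. Take $\nu_0$ and $\beta$ from Proposition~\ref{prop:rate}, and set $C=\max(\nu_0,6A/c)$. Then $X=V_{\xi_0,t_0}$ is $\eta$-matched with some $W\in\cL(V)$, where $\eta=\nu^{-\beta}$.

Let $\mu$ be the maximum in the statement, let $b=\varphi'(t_0)$, and set
\[
\Phi(\zeta)=\min_{t\in I}\big(H(y,t)+b(t-1)-\kappa(t-1)^2\big),\qquad
\Psi(\zeta)=\min_{t\in I}\big(H(y,t)+b(t-1)\big)-\kappa .
\]
Then $\Phi$ is $A$-Lipschitz, $\Psi$ is a convex function of $y$, and $\Psi\le\Phi\le\Psi+\kappa$. By Taylor's formula, the function
\[
\hat u(\zeta)=\big(u(\xi_0+t_0\zeta)-\mu-\varphi(t_0)\big)/t_0
\]
satisfies $\hat u\le\Phi$ on $X$. At $iy_0/t_0$ its value is $H(y_0/t_0,1)$, so it equals $\Phi$ there. Lemma~\ref{lem:transfer} gives a function $w$ satisfying \eqref{eq:adm} and a point $\zeta_1\in W$ within $2\eta$ of $iy_0/t_0$. By admissibility,
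\[
H(y_0/t_0,1)-A\eta-\kappa/\Lambda\le w(\zeta_1)\le H(y_0/t_0,1)+2A\eta-c\kappa .
\]
Hence $c\kappa/2\le3A\eta$.
\end{proof}

\subsection{Shrinking convex sets}

\begin{defn}\label{def:shrink}
Let $K,M,M'\in\cK(\R^n)$. We say that $M$ \emph{shrinks to $M'$ over $K$ in one step} if there are an admissible weight $H$ and $\varepsilon>0$ such that, for all $y$,
\[
h_M(y)+\varepsilon|y|\le H(y,0),\qquad h_K(y)+\varepsilon|y|\le\inf_{t\ge0}H(y,t),\qquad \inf_{t\ge0}\big(H(y,t)+\varepsilon t\big)\le h_{M'}(y).
\]
We say that $M$ \emph{shrinks to $M'$ over $K$} if finitely many such steps lead from $M$ to a subset of $M'$.
\end{defn}

The next two propositions show that shrinking improves estimates on $V$. It suffices to prove them for one step. In both proofs, $H$ and $\varepsilon$ are as in Definition~\ref{def:shrink}, and $A$ is a Lipschitz constant of $H$.

\begin{prop}\label{prop:sm}
In the setting (SM), suppose that $M$ shrinks to $M'$ over $K$. Then for each $L_0\ge0$ there is $L$ such that, for all $u\in\PSH(V)$,
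\[
u\le h_K+O(\omega)\ \text{ and }\ u\le h_M+L_0\omega\quad\Longrightarrow\quad u\le h_{M'}+L\omega .
\]
\end{prop}

\begin{proof}
Take $C$ and $\beta$ from Proposition~\ref{prop:local} for $S=2A/\varepsilon$. Fix $C_1>\max(8C/\beta,AC^\beta)$, and set $\varphi(t)=C_1t^{1-\beta}$. Given $\zeta_*\in V$, take $\psi$ from Lemma~\ref{lem:psi} for $\varepsilon/2$ and $L_0$. We claim that
\[
F(\zeta,t)=u(\zeta)+\psi(\zeta)-H(y,t)-\varphi(t)\le0\qquad\text{on }V\times[0,\infty).
\]
We have $F\le O(\omega)+\psi-\varepsilon|y|-\varphi(t)$, so $F\to-\infty$ as $|\zeta|+t\to\infty$. If the claim fails, $F$ therefore has a positive maximum at some $(\zeta_0,t_0)$. Since $u+\psi\le H(y,0)-\varepsilon|y|/2$, we get
\[
0<At_0-\varepsilon|y_0|/2-C_1t_0^{1-\beta}.
\]
Thus $|y_0|\le St_0$ and $t_0>(C_1/A)^{1/\beta}>C$. On $t_0I$ we have
\[
\varphi''(t)=-C_1\beta(1-\beta)t^{-1-\beta}\le-C_1\beta t_0^{-1-\beta}/4 .
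\]
So Proposition~\ref{prop:local} applies to $u+\psi$, with $\kappa=C_1\beta t_0^{-\beta}/8$ and $\nu=t_0$. It gives $C_1\beta/8\le C$, contrary to the choice of $C_1$. This proves the claim.

Choose $C_2$ with $\varphi(t)\le\varepsilon t+C_2$ for all $t\ge0$. Evaluating the claim at $\zeta_*$ and minimizing over $t$ gives $u(\zeta_*)\le h_{M'}(y_*)+C_2+L_1\omega(\zeta_*)$. The constants do not depend on $u$ or $\zeta_*$, and $\omega\ge\log2$.
\end{proof}

Let $\mathbf 1_E$ be the indicator function of the compact set $E=\{\zeta:|\zeta|\le2,\ |\xi|\ge1/2\}$.

\begin{prop}\label{prop:an}
In the setting (AN), suppose that $M$ shrinks to $M'$ over $K$. Then there is $\delta_0>0$ such that, for all $v\in\PSH(V)$,
\[
v\le h_K+\delta_0\mathbf 1_E\ \text{ and }\ v\le h_M\quad\Longrightarrow\quad v\le h_{M'} .
\]
\end{prop}

\begin{proof}
Take $C$ and $\beta$ from Proposition~\ref{prop:local} for $S=A/\varepsilon$. Fix $C_1>6C/\beta$ so large that $t_*=(\varepsilon/(2C_1))^{1/\beta}\le1/C$. Set $\delta_0=\varepsilon t_*/4$ and $\varphi(t)=\varepsilon t-C_1t^{1+\beta}$. On $[0,t_*]$, the function $\varphi$ is increasing and $\varepsilon t/2\le\varphi(t)\le\varepsilon t$.

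Since $v-H(y,t)\le\delta_0\mathbf 1_E$ for $t\ge0$, the function $F=v-H-\varphi$ on $V\times[0,t_*]$ can be positive only if $\zeta\in E$ and $t<t_*/2$. If it is positive somewhere, it attains its maximum at such a point $(\zeta_0,t_0)$. From $v\le h_M$ we get $0<At_0-\varepsilon|y_0|$, so $t_0>0$ and $|y_0|\le St_0$. Moreover $t_0I\subseteq[0,t_*]$ and $\nu(\xi_0,t_0)\ge1/(2t_0)\ge C$. On $t_0I$ we have $\varphi''\le-\frac23C_1\beta t_0^{\beta-1}$. Proposition~\ref{prop:local} now gives $C_1\beta t_0^\beta/3\le C(2t_0)^\beta$, contrary to the choice of $C_1$.

Thus $v\le H(y,t)+\varepsilon t$ for $0\le t\le t_*$. The same inequality holds for $t>t_*$, because then $\delta_0\le\varepsilon t$. Now minimize over $t$.
\end{proof}

\subsection{A criterion for the principles}

\begin{prop}\label{prop:criterion}
The following hold in both settings.
\begin{enumerate}
\item If some compact convex neighbourhood $\Pi$ of $0$ shrinks to $\frac12\Pi$ over $\frac14\Pi$, then $\PL(\R^n)$ holds.
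\item Suppose that $\PL(\R^n)$ holds and that, for each $K\in\cK(\Omega)$, each closed ball $M\supseteq K$ shrinks over $K$ to a member of $\cK(\Omega)$. Then $\PL(\Omega)$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Setting (SM).} Part (1) follows from Proposition~\ref{prop:sm} and Lemma~\ref{lem:iterate}. For (2), let $K$ be given. By $\PL(\R^n)$ there is a ball $M\supseteq K$ such that the hypotheses of $\PL(\Omega)$ imply $u\le h_M+L_0\omega$, where only $L_0$ depends on $K''$. Now apply Proposition~\ref{prop:sm}.

\medskip
\emph{Setting (AN).} We first localize. Let $u\le h_K+\delta|\zeta|$ with $u\le0$ on $V\cap\R^n$, and let $K_1\supseteq K+6\delta\BB$ be compact and convex. Where $|y|\ge|\xi|/2$, we already have $u\le h_{K_1}$. The functions $u(s\zeta)/s$, for $s>0$, satisfy the same hypotheses as $u$. So it remains to estimate $u$ at points $\zeta_*\in V$ with $|\xi_*|=1$ and $|y_*|<1/2$.

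Let $D\subseteq E$ be the closed ball of radius $1/2$ about $\xi_*$, and let $\sigma>0$. On $V\cap D$, set
\[
v_0=u-\sigma+6\delta\big(|y|^2-|\xi-\xi_*|^2\big).
\]
The last bracket is pluriharmonic, and it is at most $|y|-|\zeta-\xi_*|^2$ on $D$. Hence
\[
v_0\le h_{K_1}-\sigma+\tfrac32\delta-6\delta|\zeta-\xi_*|^2,
\]
and in particular $v_0<h_{K_1}$ on $V\cap\partial D$. So the function $v$ equal to $\max(v_0,h_{K_1})$ on $V\cap D$ and to $h_{K_1}$ elsewhere lies in $\PSH(V)$. It satisfies
\begin{equation}\label{eq:v}
v\le h_{K_1}+2\delta\mathbf 1_E,\qquad v\le\max(u+6\delta|y|,h_{K_1}),\qquad v(\zeta_*)\ge u(\zeta_*)-\sigma .
\end{equation}
The set $\{v_0\ge0\}$ is compact and has no real point. Thus $v\le A_v|y|$ for some finite $A_v$.

For (1), take $K=\{0\}$ and $K_1=\frac14\Pi$, and let $\delta_0$ be given by Proposition~\ref{prop:an}. Choose $\delta\le\delta_0/2$ with $6\delta\BB\subseteq K_1$. We have $v\le2^jh_\Pi$ for some integer $j\ge0$. If $j\ge1$, then Proposition~\ref{prop:an} applies to $2^{-j}v$ and gives $v\le2^{j-1}h_\Pi$. Hence $v\le h_\Pi$. Letting $\sigma\to0$, we obtain $u\le h_\Pi$, and \eqref{eq:anRn} follows.

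For (2), given $K$, choose $0<\delta_1\le1$ with $K_1=K+6\delta_1\BB\subseteq\Omega$. By \eqref{eq:anRn} there is $A$, depending only on $K$, such that $u\le A|y|$ whenever $\delta\le\delta_1$. Let $M$ be a closed ball containing $K_1$ and $(A+6)\BB$; then $v\le h_M$ by \eqref{eq:v}. The ball $M$ shrinks over $K_1$ to some $K'\in\cK(\Omega)$, which we may assume to contain $K_1$. Take the corresponding $\delta_0$, and set $\delta=\min(\delta_1,\delta_0/2)$. Then $v\le h_{K'}$ by Proposition~\ref{prop:an}, and hence $u\le h_{K'}$.
\end{proof}

\section{Characterization of the two principles}\label{sec:main}

\subsection{Hypersurfaces and differential operators}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $V$ be a hypersurface. In either setting, $\PL(\Omega)$ holds if and only if
\begin{enumerate}[label=(\roman*)]
\item $\PL(\R^n)$ holds, and
\item every $W\in\cL(V)$ is real-rooted in the direction of every regular normal of $\Omega$.
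\end{enumerate}
If $\Omega$ contains no line, then (ii) implies (i).
\end{thm}

\begin{cor}\label{cor:pde}
Let $P$ be a non-constant polynomial.
\begin{enumerate}
\item $P(D)$ has a continuous linear right inverse on $C^\infty(\Omega)$ if and only if it has one on $C^\infty(\R^n)$ and every $Q\in L_\infty(P)$ is real-rooted in the direction of every regular normal of $\Omega$.
\item $P(D)$ is surjective on $\cA(\Omega)$ if and only if it is surjective on $\cA(\R^n)$ and every $Q\in L_0(P)$ is real-rooted in the direction of every regular normal of $\Omega$.
\end{enumerate}
If $\Omega$ contains no line, the condition on $\R^n$ can be omitted in both statements.
\end{cor}

\begin{proof}
By Hurwitz's theorem and compactness of the unit sphere of polynomials of degree at most $m$, the limit varieties of $\{P=0\}$ in (SM) are the zero sets of the members of $L_\infty(P)$. Likewise, those of $\{P_m=0\}$ in (AN) are the zero sets of the members of $L_0(P)$. Condition (ii) is invariant under $\zeta\mapsto-\zeta$. Now use Fact~\ref{fact:pde}.
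\end{proof}

The remaining ingredient of Theorem~\ref{thm:main} is a supply of admissible weights. We state the relevant lemma, deduce the theorem, and then prove the lemma.

\begin{lem}\label{lem:cut}
Let $V$ be a hypersurface all of whose limit varieties are real-rooted in the direction of a unit vector $N$. Then $H(y,t)=h_M(y-tN)+at$ is admissible for all $M\in\cK(\R^n)$ and $a\in\R$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is given by Propositions~\ref{prop:toRn} and~\ref{prop:nec}. So assume (ii).

\medskip
\emph{Step 1: cutting by half-spaces.} Let $N$ or $-N$ be a regular normal, let $K\subseteq M$ be in $\cK(\R^n)$, and let $\varepsilon>0$. By Lemma~\ref{lem:cut}, the weight
\[
H(y,t)=h_{M+\varepsilon\BB}(y-tN)+(h_K(N)+\varepsilon)t
\]
is admissible. It satisfies the first inequality of Definition~\ref{def:shrink}, and also the second one, by subadditivity of $h_{K+\varepsilon\BB}$. By the minimax theorem, $\inf_{t\ge0}(H(y,t)+\varepsilon t)$ is the support function of
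\[
(M+\varepsilon\BB)\cap\{x:\langle x,N\rangle\le h_K(N)+2\varepsilon\}.
\]
So $M$ shrinks over $K$ to this set, which still contains $K$. Now repeat this step for $l$ such vectors $N_1,\dots,N_l$, with $\varepsilon/(l+1)$ in place of $\varepsilon$. We find that $M$ shrinks over $K$ to
\begin{equation}\label{eq:cuts}
(M+\varepsilon\BB)\cap\bigcap_{j=1}^l\{x:\langle x,N_j\rangle\le h_K(N_j)+\varepsilon\}.
\end{equation}

\medskip
\emph{Step 2: if $\Omega$ contains no line, then (i) holds.} By Fact~\ref{fact:normals}, there is a basis $N_1,\dots,N_n$ of regular normals. Let $\Pi=\{x:|\langle x,N_j\rangle|\le1\text{ for all }j\}$. Use Step~1 with the vectors $\pm N_j$, with $M=\Pi$, $K=\frac14\Pi$ and $\varepsilon=\frac14$. The set \eqref{eq:cuts} lies in $\frac12\Pi$, so Proposition~\ref{prop:criterion}(1) applies.

\medskip
\emph{Step 3: (i) implies $\PL(\Omega)$.} Let $K\in\cK(\Omega)$, let $M\supseteq K$ be a closed ball, and choose $\varepsilon>0$ with $K+2\varepsilon\BB\subseteq\Omega$. Let $Z$ be the intersection of the half-spaces $\{\langle x,N\rangle\le h_K(N)+\varepsilon\}$ over all regular normals $N$. By Fact~\ref{fact:normals}, $Z+\varepsilon\BB\subseteq\overline\Omega$, so $Z\subseteq\Omega$. The compact set $(M+\varepsilon\BB)\setminus\Omega$ therefore misses the intersection of finitely many of these half-spaces. For the corresponding normals, the set \eqref{eq:cuts} lies in $\Omega$. So Proposition~\ref{prop:criterion}(2) applies.
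\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $W=\{Q=0\}\in\cL(V)$ with $\deg Q\le m$, and let $\zeta_1\in W$ with $|\zeta_1|\le S$. Set
\[
p=y_1-N,\qquad \zeta(\lambda,\tau)=\xi_1+\lambda p+\tau N,\qquad \tilde Q(\lambda,\tau)=Q(\zeta(\lambda,\tau)).
\]
Then $\zeta(i,i)=\zeta_1$. Let $c_0=2^{-m-2}(8m)^{-m}$.

\medskip
\emph{Step 1: there is a compact set $\Gamma\subseteq\{\tilde Q=0,\ \Im\lambda>0,\ |\lambda|\le3,\ |\tau-i|\le c_0\}$ which contains $(i,i)$, and whose part over $|\tau-i|<c_0$ is an analytic set of pure dimension one.}

If $\lambda-i$ divides $\tilde Q$, in particular if $\tilde Q=0$, we take $\Gamma=\{\lambda=i,\ |\tau-i|\le c_0\}$. Otherwise, let $q$ be an irreducible factor of $\tilde Q$ vanishing at $(i,i)$. It involves $\tau$, so $q(\lambda,\cdot)\not\equiv0$ for every $\lambda$. For all but finitely many real $\lambda$, we have $\tilde Q(\lambda,\cdot)\not\equiv0$, and then $q(\lambda,\cdot)$ has only real zeros, because $W$ is real-rooted. By Hurwitz's theorem the latter holds for all real $\lambda$. Thus $q(\cdot,\tau)$ has no real zero when $\Im\tau>0$.

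Remove from the half-plane $\Im\tau>0$ the finitely many zeros of the leading coefficient of $q(\cdot,\tau)$. On the remaining connected set, the number of zeros $\lambda_j(\tau)$ with $\Im\lambda_j>0$, counted with multiplicity, is constant. Taking the product over these zeros, set
\[
f(\mu,\tau)=\prod_j\Big(\mu-\frac{\lambda_j(\tau)-i}{\lambda_j(\tau)+i}\Big).
\]
The coefficients are bounded and holomorphic, so they extend to the whole half-plane, and $|f|\le2^m$ for $|\mu|\le1$. By continuity of roots, $f(0,i)=0$, and each zero of $f$ with $|\mu|<1$ gives a zero $(\lambda,\tau)$ of $q$, where $\lambda=i(1+\mu)/(1-\mu)$.

Choose $s\in[1/4,1/2]$ at distance at least $1/(8m)$ from the moduli of the roots of $f(\cdot,i)$. Then $|f(\mu,i)|\ge(8m)^{-m}$ for $|\mu|=s$. By the Schwarz lemma, $|f(\mu,\tau)-f(\mu,i)|\le2^{m+1}|\tau-i|$ for $|\mu|\le1$ and $|\tau-i|<1$. So $f$ has no zero with $|\mu|=s$ and $|\tau-i|\le c_0$. We let $\Gamma$ be the set of all $(\lambda,\tau)$ corresponding to zeros of $f$ with $|\mu|\le s$ and $|\tau-i|\le c_0$.

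\medskip
\emph{Step 2: the maximum principle on $\Gamma$.} Let $R=4S+5$, so that $\zeta(\Gamma)\subseteq W\cap B_R$. Let $w$ satisfy \eqref{eq:adm}. On $\Gamma$, we use that inequality with $t=\Im\tau$. Then $y-tN=(\Im\lambda)p$ with $\Im\lambda>0$, so $H(y,t)=h_M(p)\Im\lambda+a\Im\tau$. Therefore
\[
w(\zeta(\lambda,\tau))-h_M(p)\Im\lambda-a\Im\tau-b(\Im\tau-1)-\frac\kappa2\Re\big((\tau-i)^2\big)\le-\frac\kappa2|\tau-i|^2\qquad\text{on }\Gamma .
\]
The left hand side is strongly psh, so its maximum on $\Gamma$ is attained where $|\tau-i|=c_0$. Evaluating at $(i,i)$ gives $w(\zeta_1)\le H(y_1,1)-\kappa c_0^2/2$.
\end{proof}

\subsection{Varieties of arbitrary codimension}

\begin{thm}\label{thm:codim}
Let $\Omega$ be bounded. In either setting, $\PL(\Omega)$ holds if and only if $h_\Omega$ is maximal on every $W\in\cL(V)$.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:maximal}. For the converse, we may assume $0\in\Omega$. Then $h=h_\Omega$ is continuous and comparable to $|y|$. Let $W\in\cL(V)$.

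\medskip
\emph{Step 1: if $G$ is a bounded open set with $\overline G\cap\R^n=\emptyset$ and $w$ is strongly psh near $W\cap\overline G$, then $w-h\le\sup_{W\cap\partial G}(w-h)$ on $W\cap G$.}

Otherwise, for small $s>0$, the function $w+s|\zeta|^2-h$ attains its maximum over $W\cap\overline G$ at some $\zeta_0\in G$. Then $w'=w+s|\zeta|^2-s|\zeta-\zeta_0|^2$ is strongly psh, and $w'-h$ has a strict maximum at $\zeta_0$. Near a small closed ball $D$ about $\zeta_0$, extend $w'$ to a psh function and take smooth psh functions $w_j$ decreasing to it. For large $j$, the value of $w_j-h$ at $\zeta_0$ exceeds its supremum on $W\cap\partial D$. After adding a constant to $w_j$, this contradicts maximality.

\medskip
\emph{Step 2: for $a,A>0$, the weight $H(y,t)=at+A\max(h(y)-t,0)$ is admissible.}

Given $S$, let $T>0$ bound $|y|$ on $\{h\le\max_{S\BB}h+1/2\}$. Set $R=S+3T+1$ and $c=1/16$. Let $w$ satisfy \eqref{eq:adm}, let $\zeta_1\in W$ with $|\zeta_1|\le S$, and write $h_1=h(y_1)$. If $h_1\le3/4$, then averaging \eqref{eq:adm} at $\zeta_1$ over $t=3/4$ and $t=5/4$ gives $w(\zeta_1)\le H(y_1,1)-\kappa/16$.

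If $h_1>3/4$, then the closure of $G=\{|h-h_1|<1/2,\ |\xi-\xi_1|<2T\}$ lies in $B_R\setminus\R^n$. Taking $t=1+h-h_1$ in \eqref{eq:adm} gives
\[
w\le H(y_1,1)+(a+b)(h-h_1)-\kappa(h-h_1)^2\qquad\text{on }W\cap\overline G .
\]
The pluriharmonic function $g=(|y|^2-|\xi-\xi_1|^2)/(8T^2)$ is at most $1/8$ on $\overline G$, and at most $-3/8$ where moreover $|\xi-\xi_1|=2T$. Hence, on $W\cap\partial G$,
\[
w+\kappa g\le H(y_1,1)+(a+b)(h-h_1)-\kappa/8 .
\]
By Step~1, applied to $(w+\kappa g)/(a+b)$, this also holds at $\zeta_1$, where $g\ge0$.

\medskip
\emph{Step 3: conclusion.} Let $\Pi=\overline\Omega$ and $0<s<s'<1$. Let $K\subseteq s\Pi$ and $M$ be in $\cK(\R^n)$. Choose $a\in(s,s')$ and $A>a$ with $M\subseteq\frac A2\Pi$. The weight of Step~2 satisfies
\[
H(y,0)=Ah(y),\qquad\inf_{t\ge0}H(y,t)=ah(y),\qquad\inf_{t\ge0}\big(H(y,t)+\varepsilon t\big)\le(a+\varepsilon)h(y).
\]
Taking $\varepsilon$ small, we see that $M$ shrinks to $s'\Pi$ over $K$. So both parts of Proposition~\ref{prop:criterion} apply.
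\end{proof}

\section{Examples and further directions}\label{sec:end}

\subsection{Using the criteria}
For semialgebraic $\Omega$ and fixed $m$, the conditions on $L_\infty(P)$ and $L_0(P)$ are first order in the coefficients of $P$. Corollary~\ref{cor:pde} and Tarski's theorem thus give the following.

\begin{cor}
Let $\Omega$ be semialgebraic and contain no line. The polynomials $P$ of degree $m$ for which $P(D)$ has a continuous linear right inverse on $C^\infty(\Omega)$ form a semialgebraic set, and so do those for which $P(D)$ is surjective on $\cA(\Omega)$. Both properties are decidable when $P$ and $\Omega$ are given with algebraic coefficients. \qed
\end{cor}

\begin{exam}
By Hurwitz's theorem, real-rootedness in a given direction passes from $P$ to $P_m$ and to all members of $L_\infty(P)$ and $L_0(P)$. So if $P$ is real and of degree at most one in each variable, then both properties hold on every cube. If $P$ is homogeneous, then $P\in L_\infty(P)$, so the criterion for right inverses only has to be checked for $P$ itself.

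For instance, let $P$ be the determinant on real square matrices, and let $\Omega$ be the open unit ball of the operator norm. Every boundary point has an outer normal of rank one, so all regular normals $N$ have rank one. Then $\det(\xi+\tau N)$ is real and affine in $\tau$. Hence both properties hold on $\Omega$.
\end{exam}

The next example shows that the limit polynomials cannot be replaced by the localizations considered in \cite{La}.

\begin{exam}
Let $P=\zeta_4^2(\zeta_1^2-\zeta_2^2)+\zeta_1^4+\zeta_2^4-\zeta_3^4$, where the indices now denote coordinates. The real singular points of $\{P=0\}$ lie on the fourth axis. So the localizations of $P$ at non-zero real points are products of real linear forms or constants, and they are hyperbolic in all their non-characteristic directions. However,
\[
s^{-4}P\big((0,0,s,1)+s^2\zeta\big)\longrightarrow\zeta_1^2-\zeta_2^2-1\qquad(s\to0),
\]
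and this member of $L_0(P)$ is not real-rooted in the direction $(0,1,0,0)$. Hence $P(D)$ is not surjective on $\cA(\{x_2<0\})$.
\end{exam}

\subsection{Open questions}
By Propositions~\ref{prop:toRn} and~\ref{prop:maximal}, the two conditions in the next question are always necessary. Our proofs show that they are sufficient if $V$ is a hypersurface or if $\Omega$ is bounded.

\begin{ques}
Let $V$ have codimension at least two and let $\Omega$ be unbounded. Do $\PL(\R^n)$ and the maximality of $h_\Omega$ on all limit varieties imply $\PL(\Omega)$?
\end{ques}

\begin{ques}
If $\Omega$ is a polytope and $W$ has codimension at least two, can the maximality of $h_\Omega$ on $W$ be expressed by a condition as explicit as real-rootedness?
\end{ques}

\end{document}
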